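\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eop}{~\hfill$\Box$\bigskip}

\allowdisplaybreaks

\begin{document}
\title{A sharp bound on isolation of joins\\ and of almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs $F$ and $G$, the $F$-isolation number $\iota(G,F)$ is the least number of vertices of $G$ whose closed neighbourhoods together meet every copy of $F$ in $G$. Let $F$ have $k \geq 3$ edges, and let $G$ be a connected $m$-edge graph that is not a copy of $F$. Borg proved that $\iota(G,F) \leq \frac{m+1}{k+2}$ if $F$ has a universal vertex, and Borg and Farrugia determined when equality holds. We prove the same bound under a much weaker condition on $F$. The condition is satisfied by every join of two graphs, by every graph whose minimum degree is at least $4/7$ of its order, and by almost all graphs. In each of these cases, the bound is sharp and we determine the graphs attaining it. The result also applies to sets of graphs; for example, $\frac{m+1}{k+2}$ vertices suffice to isolate all $k$-edge graphs with a universal vertex simultaneously, unless $G$ is one of them. Wei, Zhang and Zhao conjectured that the bound holds if $F$ is a $k$-cycle. We prove this for $k = 5$ and disprove it for every $k \geq 8$.
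\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and undefined terms are as in \cite{West}. We write $[n]$ for $\{1, \dots, n\}$. A graph with exactly $m$ edges is an \emph{$m$-edge graph}. For a graph $G$ and a vertex $v$ of $G$, the open neighbourhood, closed neighbourhood and degree of $v$ are $N_G(v)$, $N_G[v]$ and $d_G(v)$. For $X \subseteq V(G)$, we write $N_G[X]$ for $\bigcup_{v \in X} N_G[v]$, $G[X]$ for the subgraph induced by $X$, and $G - X$ for $G[V(G) \setminus X]$. An omitted subscript is always $G$. We say that $G$ \emph{contains} its subgraphs, and $G \simeq H$ means that $G$ is a copy of $H$. The complete graph, path and cycle on $n$ vertices are $K_n$, $P_n$ and $C_n$. A vertex $v$ of $G$ is \emph{universal} if $N[v] = V(G)$. The \emph{join} of two vertex-disjoint graphs $A$ and $B$, each having at least one vertex, is formed from their union by adding all edges between $V(A)$ and $V(B)$.

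Let $\F$ be a set of graphs. An \emph{$\F$-graph} is a copy of a member of $\F$. A set $D \subseteq V(G)$ is an \emph{$\F$-isolating set of $G$} if no $\F$-graph is contained in $G - N[D]$, and $\iota(G,\F)$ is the minimum size of such a set. In all terms and notation, we identify $\{F\}$ with $F$.

Isolation was introduced by Caro and Hansberg \cite{CaHa17} as an extension of domination, which is the case $\F = \{K_1\}$. Sharp bounds in terms of the number of vertices were obtained for cycles by Borg \cite{Borg} and for cliques by Borg, Fenech and Kaemawichanurat \cite{BFK}. Our subject is the inequality
\begin{equation} \iota(G,F) \leq \frac{m+1}{k+2}, \label{bound}
\end{equation}
where $F$ is a connected $k$-edge graph and $G$ is a connected $m$-edge graph. Apart from the exceptions stated in Theorem~\ref{Borgthm} below, it was proved for cliques by Borg, Fenech and Kaemawichanurat \cite{BFK2}, for stars by Zhang and Wu \cite{ZW}, and for $C_4$ by Wei, Zhang and Zhao \cite{WZZ}. The clique bound has been extended to the sets of regular graphs of given minimum degree and of graphs with given minimum chromatic number \cite{Borgrc}, and recently to uniform hypergraphs \cite{BB}. The $C_4$ bound has been extended to the set of cycles of length at least $4$ \cite{BS}. The following construction shows that (\ref{bound}) cannot be improved for any $F$.

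\begin{construction}[\cite{Borgdom}] \label{const} \emph{Let $F$ be a connected $k$-edge graph, and write $m + 1 = q(k+2) + r$ with $0 \leq r \leq k+1$. If $q = 0$, then every connected $m$-edge graph is called \emph{$(m,F)$-special}. If $q \geq 1$, then take a tree with vertices $v_1, \dots, v_q$ and copies $F_1, \dots, F_q$ of $F$, all pairwise vertex-disjoint. Join each $v_i$ to one vertex of $F_i$, and add a connected $r$-edge graph that shares only the vertex $v_q$ with the graph built so far. The resulting connected $m$-edge graph is called \emph{$(m,F)$-special}, and it is called \emph{pure} if $r = 0$.}
\end{construction}

The most general results known on (\ref{bound}) are the next two theorems, both conjectured by Zhang and Wu.

\begin{theorem}[Borg \cite{Borgdom}] \label{Borgthm}
Let $F$ be a $k$-edge graph with a universal vertex. Then (\ref{bound}) holds for every connected $m$-edge graph $G$, except when $G \simeq F$ and when $F \simeq P_3$ and $G \simeq C_6$.
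\end{theorem}

\begin{theorem}[Borg and Farrugia \cite{BF}] \label{BFthm}
Let $F$ be a $k$-edge graph with a universal vertex, where $k \geq 3$. A connected $m$-edge graph $G$ gives equality in (\ref{bound}) if and only if $G$ is a pure $(m,F)$-special graph or a copy of $F+e$ for some edge $e$ of the complement of $F$.
\end{theorem}

At most a proportion $\ell 2^{1-\ell}$ of the graphs with vertex set $[\ell]$ have a universal vertex. We show that the conclusions of both theorems hold for almost all of these graphs. Since a connected graph with at most two edges has a universal vertex, we consider only $k \geq 3$.

For a vertex $v$ of a graph $H$, let $M_H(v)$ be the set of edges of $H$ that have a vertex in $N_H[v]$. These are the edges lost when $N_H[v]$ is deleted. For a non-empty set $\F$ of graphs, let
\[\mu(\F) = \min\{|M_F(v)| \colon F \in \F, \, v \in V(F)\}.\]
We say that $\F$ is \emph{$(k,s)$-admissible} if each $F \in \F$ is connected, has at least $k$ edges, and has a vertex $a$ such that
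\begin{equation} |M_F(u) \cap M_F(a)| + \mu(\F) \geq k + s \quad \mbox{for each } u \in V(F) \setminus N_F[a]. \label{adm}
\end{equation}
Such a vertex $a$ is an \emph{anchor of $F$}. A universal vertex satisfies (\ref{adm}) vacuously. Our main result, proved in Section~\ref{mainsection}, is the following.

\begin{theorem} \label{main}
If $k \geq 3$, $\F$ is a $(k,3)$-admissible set of graphs, and $G$ is a connected $m$-edge graph that is not a $k$-edge $\F$-graph, then
\[\iota(G,\F) \leq \left\lfloor \frac{m+1}{k+2} \right\rfloor.\]
The bound is attained if $G$ is $(m,F)$-special for some $k$-edge member $F$ of $\F$.
\end{theorem}

In Section~\ref{extremalsection}, we determine the extremal graphs under a slightly stronger assumption.

\begin{theorem} \label{extremal}
Let $k \geq 3$, and let $F$ be a $(k,4)$-admissible $k$-edge graph with no bridge. A connected $m$-edge graph $G$ gives equality in (\ref{bound}) if and only if $G$ is a pure $(m,F)$-special graph or a copy of $F+e$ for some edge $e$ of the complement of $F$.
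\end{theorem}

The next result, proved in Section~\ref{lastsection}, indicates how widely these theorems apply.

\begin{prop} \label{classes}
Let $k \geq 3$. \\
(a) The set $\mathcal{J}_k$ of graphs that have at least $k$ edges and are the join of an edgeless graph and another graph is $(k,3)$-admissible. \\
(b) Every $k$-edge join is $(k,4)$-admissible. \\
(c) A connected $k$-edge graph $F$ is $(k,4)$-admissible if $F - N_F[v]$ has at most $(k-4)/3$ edges for each $v \in V(F)$. \\
(d) Every $k$-edge graph $F$ of minimum degree at least $4|V(F)|/7$ is $(k,4)$-admissible and has no bridge. \\
(e) The proportion of graphs $F$ with vertex set $[\ell]$ that are $(|E(F)|,4)$-admissible and have no bridge tends to $1$ as $\ell \rightarrow \infty$.
\end{prop}

The set $\mathcal{J}_k$ includes every graph with at least $k$ edges that has a universal vertex or is complete multipartite. Thus, for $k \geq 3$, (a) strengthens Theorem~\ref{Borgthm} by providing one set of vertices that isolates all these graphs at once. A join with no universal vertex has no bridge, so (b) and Theorems~\ref{BFthm}--\ref{extremal} give both the bound and the extremal graphs for every join. By (e), we have the same for almost all graphs $F$.

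The constant $3$ in Theorem~\ref{main} cannot be replaced by $1$, and it cannot be replaced by $0$ even for large $k$; examples are given in Section~\ref{lastsection}. We do not know whether it can be replaced by $2$, but our proof reduces this question to graphs $G$ with exactly $2k+2$ edges. This reduction has a consequence for cycles. Wei, Zhang and Zhao \cite{WZZ} conjectured that (\ref{bound}) holds whenever $F = C_k$ and $G \not\simeq C_k$. As noted above, this is known for $k \in \{3,4\}$. The following result, also proved in Section~\ref{lastsection}, leaves only $k \in \{6,7\}$ open.

\begin{theorem} \label{cycles}
(a) If $G$ is a connected $m$-edge graph and $G \not\simeq C_5$, then $\iota(G,C_5) \leq \frac{m+1}{7}$. \\
(b) For each $k \geq 8$, there is a connected $(2k+2)$-edge graph $G$ with $\iota(G,C_k) \geq 2$. Hence (\ref{bound}) fails for $F = C_k$.
\end{theorem}

The proof in \cite{Borgdom} starts by deleting the closed neighbourhood of a universal vertex of a copy of $F$, and so removes that copy entirely. We use a dichotomy instead: either one vertex deals with all the copies that meet a given copy, or two copies overlap at a vertex whose closed neighbourhood meets many edges. We then choose the set to be deleted so that it leaves a component that is as large as possible. This way of choosing is borrowed from the study of non-separating cycles (see \cite{TT}). The proof of Theorem~\ref{main} does not use Theorem~\ref{Borgthm}.

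\section{Proof of Theorem~\ref{main}} \label{mainsection}

Throughout this section, $k \geq 3$, $s \geq 2$, and $\F$ is a $(k,s)$-admissible set. We write $\iota(H)$ for $\iota(H,\F)$, and we fix an anchor $a_Q$ of each $\F$-graph $Q$. By a \emph{copy} we mean an $\F$-graph contained in the graph $G$ under consideration. A subgraph \emph{meets} a set of vertices (or another subgraph) if they have a common vertex, and \emph{avoids} it otherwise. A $k$-edge $\F$-graph will be called \emph{exceptional}. We often use two simple facts: a graph whose components all have fewer than $k$ edges contains no $\F$-graph, and $|M_H(v)| \geq 2$ for each vertex $v$ of a connected graph $H$ with at least two edges.

The first two lemmas are essentially from \cite{Borg}, where the first is stated for $Y \subseteq N[X]$.

\begin{lemma} \label{deletion}
If $X, Y \subseteq V(G)$ and every copy that meets $Y$ also meets $N[X]$, then $\iota(G) \leq |X| + \iota(G-Y)$.
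\end{lemma}
\textbf{Proof.} Each copy meets $Y$ or is contained in $G - Y$. So the union of $X$ and any $\F$-isolating set of $G - Y$ is an $\F$-isolating set of $G$.\eop

\begin{lemma} \label{components}
If $G_1, \dots, G_r$ are the components of $G$, then $\iota(G) = \sum_{i=1}^r \iota(G_i)$.
\end{lemma}
\textbf{Proof.} Since copies are connected, $D$ is an $\F$-isolating set of $G$ exactly when $D \cap V(G_i)$ is an $\F$-isolating set of $G_i$ for each $i \in [r]$.\eop

Call a vertex $t$ of $G$ \emph{heavy} if $|M_G(t)| \geq k+s$. We say that a copy $S$ \emph{evades} a copy $Q$ if $S$ meets $Q$ and avoids $N_G[a_Q]$.

\begin{lemma} \label{overlap}
Let $Q$ and $S$ be copies, let $u \in V(Q) \setminus N_Q[a_Q]$, and let $\{x,y\} = \{u, a_Q\}$. If $x \in V(S)$ and $S$ avoids $N_Q[y]$, then
\[M_S(x) \cup (M_Q(x) \cap M_Q(y))\]
is a subset of $M_G(x)$ of size at least $k+s$. In particular, if $S$ evades $Q$, then each vertex in $V(Q) \cap V(S)$ is heavy.
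\end{lemma}
\textbf{Proof.} The set is clearly a subset of $M_G(x)$. Each edge in $M_Q(y)$ has a vertex outside $V(S)$, so the union is disjoint. Since $|M_S(x)| \geq \mu(\F)$, the first statement follows from (\ref{adm}). For the second, take $x = u \in V(Q) \cap V(S)$ and $y = a_Q$.\eop

Call $G$ \emph{reduced} if there is no $x \in V(G)$ such that $G - x$ has an exceptional component. The next lemma is the main step.

\begin{lemma} \label{key}
If $G$ is a reduced connected $m$-edge graph with $\iota(G) \geq 2$, then $G$ has a connected induced subgraph $B$ such that, with $d = m - |E(B)|$, at least one of the following holds: \\
(i) $\iota(G) \leq 1 + \iota(B)$ and $d \geq k+s$; \\
(ii) $\iota(G) \leq 1 + \iota(B)$, $d \geq k+2$, and $G - V(B)$ contains a copy; \\
(iii) $\iota(G) \leq 2 + \iota(B)$ and $d \geq \max\{2k+4, \, 2k+s+1\}$. \\
Moreover, if $B$ is exceptional, then $\iota(G) = 2$.
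\end{lemma}
\textbf{Proof.} Call a set $Y \subseteq V(G)$ \emph{controlled} if there is a vertex $t$ of $G$ such that every copy that meets $Y$ also meets $N[t]$. Let $\mathcal{Y}$ consist of the sets $N[t]$ with $t$ heavy and the controlled sets $V(Q)$ with $Q$ a copy. If $Q$ is a copy and $V(Q)$ is not controlled, then some copy evades $Q$, so $Q$ has a heavy vertex by Lemma~\ref{overlap}. Thus, $\mathcal{Y} \neq \emptyset$. Each $Y \in \mathcal{Y}$ is controlled, so $\iota(G) \leq 1 + \iota(G-Y)$ by Lemma~\ref{deletion}. In particular, $Y \neq V(G)$.

Choose $Y \in \mathcal{Y}$ and a component $B$ of $G - Y$ so that $|V(B)|$ is maximum. Let
\[Z = N[V(B)] \setminus V(B) \quad \mbox{and} \quad W = V(G) \setminus (V(B) \cup Z).\]
Then $\emptyset \neq Z \subseteq Y$, and no edge joins $W$ to $V(B)$. Fix an edge $zy$ with $z \in Z$ and $y \in V(B)$. Note that the last statement of the lemma is immediate when $\iota(G) \leq 1 + \iota(B)$.

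Suppose that no component of $G - Y$ other than $B$ contains a copy. Then $\iota(G) \leq 1 + \iota(B)$. If $Y = N[t]$ with $t$ heavy, then $M_G(t) \cap E(B) = \emptyset$, so (i) holds. Otherwise, $Y = V(Q)$ for some copy $Q$, and $d \geq |E(Q) \cup \{zy\}| \geq k+1$. If $d = k+1$, then $Q$ is an exceptional component of $G - y$, which is impossible as $G$ is reduced. So (ii) holds.

We may therefore assume that $G[W]$ contains a copy. Let $T$ be the set of heavy vertices in $W$. If $Q$ is a copy in $G[W]$, then some component of $G - V(Q)$ contains $V(B) \cup Z$. By the choice of $B$,
\begin{equation} \mbox{no copy in $G[W]$ has a controlled vertex set.} \label{uncontrolled}
\end{equation}
Consequently,
\begin{equation} \mbox{every copy in $G[W]$ meets $T$,} \label{meetsT}
\end{equation}
and so $T \neq \emptyset$. If $t \in T$, then $B$ avoids $N[t]$. A vertex in $Z \setminus N[t]$ would lie in the component of $G - N[t]$ that contains $B$, contrary to the choice of $B$. Thus,
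\begin{equation} \mbox{each vertex in $T$ is adjacent to each vertex in $Z$.} \label{complete}
\end{equation}

A copy that is not contained in $B$ meets $Z$ or lies in $G[W]$, so it meets $Z \cup T$ by (\ref{meetsT}). For any $t \in T$, we have $Z \cup T \cup \{y\} \subseteq N[\{t,z\}]$ by (\ref{complete}). Lemma~\ref{deletion} therefore gives
\[\iota(G) \leq 2 + \iota(B) \quad \mbox{and} \quad \iota(G) \leq 2 + \iota(B - y).\]
The second inequality proves the last statement of the lemma.

If $G[W \setminus N[t]]$ contains no copy for some $t \in T$, then $\iota(G) \leq 1 + \iota(G - N[t]) = 1 + \iota(B)$ by (\ref{complete}), and (i) holds. Suppose that $G[W \setminus N[t]]$ contains a copy for each $t \in T$. We show that $d$ is as in (iii).

Let $W_0$ be the union of the vertex sets of the copies in $G[W]$. By (\ref{uncontrolled}), some copy $R$ meets $W_0$ and avoids $N[z]$. By (\ref{complete}), $R$ avoids $T$, so by (\ref{meetsT}), $R$ has a vertex outside $W$. As $R$ is connected, it has an edge $f = ww'$ with
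\[w \in W_0 \setminus T \quad \mbox{and} \quad w' \notin W_0.\]
Let $Q$ be a copy in $G[W]$ with $w \in V(Q)$, and let $a = a_Q$. By (\ref{uncontrolled}), some copy $S$ evades $Q$. We choose $S$ in $G[W]$ if this is possible. By Lemma~\ref{overlap}, $V(Q) \cap V(S) \subseteq T$, so $w \notin V(S)$. Let $u \in V(Q) \cap V(S)$, let $Q'$ be a copy in $G[W \setminus N[u]]$, and let
\[A = M_S(u) \cup (M_Q(u) \cap M_Q(a)) \cup E(Q').\]
Since $E(Q') \cap M_G(u) = \emptyset$, Lemma~\ref{overlap} gives $|A| \geq 2k+s$. No edge in $A \cup \{f\}$ is in $B$. Also, $f \notin A$, because $w \notin V(S)$ and $w' \notin V(Q) \cup V(Q')$. Hence $d \geq 2k+s+1$.

It remains to show that $d \geq 2k+4$. For this, it suffices to find an edge outside $A \cup \{f\} \cup E(B)$. Observe that $f$ has a vertex in $W_0 \setminus T$, so $f$ is not of the form $tz$ with $t \in T$.\medskip

\noindent
\textbf{Case 1:} \emph{$S$ is contained in $G[W]$.} Then both vertices of each edge in $A$ are in $W$, so $uz$ is an edge as required.\medskip

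\noindent
\textbf{Case 2:} \emph{$a \in V(Q')$.} Since $Q'$ avoids $N_Q[u]$, Lemma~\ref{overlap} (applied to $Q$ and $Q'$, with $a$ in the role of $x$) shows that $a \in T$. The edge $az$ is not in $S$, as $a \notin V(S)$, and it is not in $Q$ or $Q'$, as $z \notin W$. So it is as required.\medskip

\noindent
\textbf{Case 3:} \emph{$a \notin V(Q')$, and $a$ has a neighbour $a'$ in $V(Q')$.} Since $a, a' \notin N[u]$, we have $aa' \notin M_G(u)$. Also, $aa' \notin E(Q')$, so $aa' \notin A$. Since $a, a' \in W_0$, we have $aa' \neq f$ and $aa' \notin E(B)$. So $aa'$ is as required.\medskip

\noindent
\textbf{Case 4:} \emph{$S$ is not contained in $G[W]$, and $Q'$ avoids $N[a]$.} By the choice of $S$, $Q'$ does not evade $Q$, so $Q'$ avoids $Q$. By (\ref{meetsT}), $Q'$ has a vertex $t \in T$. Here we count directly: $uz$, $tz$, $zy$ and $f$ are four distinct edges outside $E(Q) \cup E(Q') \cup E(B)$, so $d \geq 2k+4$.\eop

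We next consider graphs with few edges.

\begin{lemma} \label{small}
If $G$ is a connected graph with at most $2k+2$ edges and $\iota(G) \geq 2$, then some copy evades another.
\end{lemma}
\textbf{Proof.} Suppose not. Since $\iota(G) \geq 2$,
\begin{equation} \mbox{$G - N[t]$ contains a copy for each $t \in V(G)$.} \label{survive}
\end{equation}
Let $Q$ be any copy, and let $Q^*$ be a copy in $G - N[a_Q]$. As $Q^*$ does not evade $Q$, it avoids $Q$. At most two edges of $G$ lie outside $E(Q) \cup E(Q^*)$.

If no edge joins $V(Q)$ to $V(Q^*)$, then $Q$ and $Q^*$ are exceptional, and the other two edges form a path from $Q$ to $Q^*$. The middle vertex of this path contradicts (\ref{survive}). If exactly one edge $xy$ joins $V(Q)$ to $V(Q^*)$, then $xy$ is a bridge of $G$. One component of $G - xy$, say the one containing $y$, has exactly $k$ edges, and the other has at most $k+1$. Each component of $G - N[x]$ then has at most $k-1$ edges, again contradicting (\ref{survive}).

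Therefore, every copy $Q$ is an exceptional induced subgraph of $G$, the graph $Q^* = G - V(Q)$ is also a copy, and exactly two edges join $V(Q)$ to $V(Q^*)$. We call these two edges the \emph{links of $Q$}. They are also the links of $Q^*$.

We claim that if $e$ is a bridge of a copy $S$, then one of the components of $S - e$ has no edges. Suppose instead that the components $S_1$ and $S_2$ have $k_1 \geq 1$ and $k_2 \geq 1$ edges, respectively, where $a_S \in V(S_1)$. For $i \in [2]$, let $u_i$ be a vertex of $S_i$ that is not in $e$. Then $|M_S(u_i)| \leq k_i + 1$ and $u_2 \notin N_S[a_S]$. By (\ref{adm}),
\[k + 2 \leq |M_S(u_2)| + |M_S(u_1)| \leq k_1 + k_2 + 2 = k+1.\]
This contradiction proves the claim.

Let $xy$ and $x'y'$ be the links of a copy $Q$, with $x, x' \in V(Q)$. Let $S$ be a copy in $G - N[x]$. Both $Q - N[x]$ and $Q^* - y$ have fewer than $k$ edges, so $x'y'$ is an edge of $S$, and it is a bridge of $S$. By the claim, the other $k-1$ edges of $S$ all lie in $Q - N[x]$ or all lie in $Q^* - y$. Since $Q - N[x]$ has at most $k-2$ edges, they lie in $Q^* - y$. It follows that $y$ has only one neighbour $y_1$ in $Q^*$, and that every edge of $Q^*$ other than $yy_1$ is in $S$. Thus, $y_1, y' \in V(S)$, whereas $y \notin V(S)$. So $d_G(y) = 2$, and $yy_1$ is a link of $S$.

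We have shown that each vertex of each link has degree $2$ and that both its edges are links. Since $G$ is connected, it is a cycle, and so $Q$ is a path with $k \geq 3$ edges. Some end-vertex $u$ of $Q$ is not in $N_Q[a_Q]$. Since $\mu(\F) \leq |M_Q(u)| = 2$, (\ref{adm}) gives $k + 2 \leq 4$, a contradiction.\eop

\begin{lemma} \label{induction}
Suppose that $\iota(H) \leq 1$ for each connected graph $H$ with at most $2k+2$ edges. Then $(k+2)\iota(G) \leq m+1$ for each connected $m$-edge graph $G$ that is not exceptional.
\end{lemma}
\textbf{Proof.} We use induction on $m$. If $\iota(G) \geq 1$, then $m \geq k+1$ as $G$ is not exceptional. If $\iota(G) \geq 2$, then $m \geq 2k+3$ by assumption. So we may assume that $\iota(G) \geq 3$.

Suppose that $G$ is not reduced. We argue as in Case~2.2.1 of the proof in \cite{Borgdom}. Let $x$ be a vertex such that $G - x$ has exactly $p \geq 1$ exceptional components, and let $I_1, \dots, I_r$ be its other components (possibly $r = 0$). Let $Y$ consist of $x$ and the vertices of the exceptional components. A copy that meets $Y$ either has $x$ as a vertex or is one of the exceptional components, so it meets $N[x]$. Each component of $G - x$ is joined to $x$ by at least one edge. By Lemmas~\ref{deletion} and~\ref{components} and the induction hypothesis,
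\begin{align} (k+2)\iota(G) &\leq k + 2 + \sum_{j=1}^r (k+2)\iota(I_j) \leq k + 2 + \sum_{j=1}^r (|E(I_j)| + 1) \nonumber \\
&\leq m + 1 - (p-1)(k+1) \leq m+1. \label{pendant}
\end{align}

Now suppose that $G$ is reduced. Let $B$ and $d$ be given by Lemma~\ref{key}. Since $\iota(G) \geq 3$, $B$ is not exceptional, so $(k+2)\iota(B) \leq m - d + 1$ by the induction hypothesis. For some $c \in \{1,2\}$, we have $\iota(G) \leq c + \iota(B)$ and $d \geq c(k+2)$. Hence $(k+2)\iota(G) \leq m+1$.\eop

\noindent
\textbf{Proof of Theorem~\ref{main}.} We take $s = 3$. Suppose that a connected graph $H$ has at most $2k+2$ edges and $\iota(H) \geq 2$. By Lemmas~\ref{small} and~\ref{overlap}, $H$ has a vertex $t$ with $|M_H(t)| \geq k+3$. Then $H - N_H[t]$ has at most $k-1$ edges, so $\iota(H) \leq 1$, a contradiction. The bound now follows from Lemma~\ref{induction}, as $\iota(G)$ is an integer.

Let $G$ be $(m,F)$-special as in Construction~\ref{const}, where $F$ is a $k$-edge member of $\F$. An $\F$-isolating set of $G$ intersects each of the $q$ pairwise disjoint sets $N[V(F_i)] = V(F_i) \cup \{v_i\}$. Thus, $\iota(G) \geq q = \lfloor \frac{m+1}{k+2} \rfloor$.\eop

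\section{Proof of Theorem~\ref{extremal}} \label{extremalsection}

We keep the terminology of Section~\ref{mainsection}, with $\F = \{F\}$ and $s = 4$. Call a connected graph $H$ \emph{tight} if $(k+2)\iota(H) = |E(H)| + 1$. Since $F$ has no bridge, no copy in a graph uses a bridge of that graph. As in \cite{BF}, graphs with $2k+3$ edges are treated separately.

\begin{lemma} \label{2k+3}
If $G$ is a reduced connected $(2k+3)$-edge graph, then $\iota(G) \leq 1$.
\end{lemma}
\textbf{Proof.} Suppose $\iota(G) \geq 2$. Then (\ref{survive}) holds, so no vertex is heavy. By Lemma~\ref{overlap}, no copy evades another, and hence each copy $Q$ is avoided by some copy $Q^*$ (any copy in $G - N[a_Q]$). Fix such a pair $Q$, $Q^*$. Exactly three edges lie outside $E(Q) \cup E(Q^*)$. We call such an edge a \emph{link} if it joins $V(Q)$ to $V(Q^*)$.

Suppose that $Q$ and $Q^*$ lie in different components $G_1$ and $G_2$ of $G - xy$ for some edge $xy$, where $x \in V(G_1)$. As $G$ is reduced, neither $G_1$ nor $G_2$ is exceptional, so each has exactly $k+1$ edges. Since $G_1 - N[x]$ has at most $k-1$ edges, (\ref{survive}) gives a copy in $G_2 - y$. But $G_2 - y$ has at most $k$ edges, so this copy is a component of $G - y$, a contradiction.

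By Menger's theorem, there are therefore two edge-disjoint paths from $V(Q)$ to $V(Q^*)$ that use no edge of $Q$ or $Q^*$. One of them is a link $xy$, where $x \in V(Q)$. There are three possibilities.\medskip

\noindent
\textbf{Case 1:} \emph{The other path has two edges.} Let $t$ be its middle vertex. In $G - N[t]$, the edge $xy$ is absent or is a bridge. Since $N[t]$ meets both $Q$ and $Q^*$, $G - N[t]$ contains no copy, contradicting (\ref{survive}).\medskip

\noindent
\textbf{Case 2:} \emph{There are exactly two links.} By symmetry, we may assume that the third edge $e$ has no vertex in $Q^*$. In $G - N[x]$, the second link is absent or is a bridge. So a copy in $G - N[x]$ lies in $Q^* - y$ or has all its edges in $(E(Q) \cup \{e\}) \setminus M_Q(x)$. In either case it has at most $k-1$ edges, which is impossible. This contradicts (\ref{survive}).\medskip

\noindent
\textbf{Case 3:} \emph{There are three links.} A copy $S$ in $G - N[x]$ is neither $Q$ nor $Q^*$, so it meets both. Having no bridge, it contains both links other than $xy$. A copy $S^*$ that avoids $S$ has at most one link, and hence has none. So $S^*$ is $Q$ or $Q^*$, although $S$ meets both, a contradiction.\eop

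\noindent
\textbf{Proof of Theorem~\ref{extremal}.} Pure $(m,F)$-special graphs are tight by Theorem~\ref{main}, and $F+e$ is clearly tight. For the converse, let $G$ be tight. We use induction on $m$. If $\iota(G) = 1$, then $G$ consists of a copy of $F$ and one more edge, so $G$ is as required. Suppose $\iota(G) \geq 2$.\medskip

\noindent
\textbf{Case 1:} \emph{$G$ is not reduced.} Let $x$, $p$, $Y$ and $I_1, \dots, I_r$ be as in the proof of Lemma~\ref{induction}. Equality holds throughout (\ref{pendant}). Thus, $p = 1$, each component of $G - x$ is joined to $x$ by exactly one edge, each $I_j$ is tight, and $\iota(G) = 1 + \sum_{j=1}^r \iota(I_j)$. Let $j \in [r]$, and let $y_j$ be the neighbour of $x$ in $I_j$. Applying Lemma~\ref{deletion} to $\{x\}$ and $Y \cup \{y_j\}$, and then Lemma~\ref{components}, we obtain
\begin{equation} \iota(I_j - y_j) \geq \iota(I_j). \label{nodrop}
\end{equation}
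Hence $I_j$ is not a copy of $F+e$. By the induction hypothesis, $I_j$ is a pure special graph, say as in Construction~\ref{const}. Its only copies are $F_1, \dots, F_q$, as its other edges are bridges. If $y_j$ were a vertex of one of them, then we would have $\iota(I_j - y_j) \leq q - 1 < \iota(I_j)$, contrary to (\ref{nodrop}). So $y_j$ is a vertex of the tree used to construct $I_j$. These $r$ trees, the vertex $x$ and the edges $xy_1, \dots, xy_r$ form a tree that exhibits $G$ as a pure $(m,F)$-special graph.\medskip

\noindent
\textbf{Case 2:} \emph{$G$ is reduced.} By Lemma~\ref{2k+3}, $\iota(G) \geq 3$. Let $B$ and $d$ be given by Lemma~\ref{key}. Then $B$ is not exceptional, so $(k+2)\iota(B) \leq m - d + 1$ by Theorem~\ref{main}. Since $s = 4$, each of (i) and (iii) would give $(k+2)\iota(G) \leq m$. Thus, (ii) holds, and since $G$ is tight, we have $d = k+2$, $B$ is tight, and $\iota(B) = \iota(G) - 1 \geq 2$. By the induction hypothesis, $B$ is a pure special graph as in Construction~\ref{const}, with $q \geq 2$.

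Let $Q$ be a copy in $G - V(B)$. Since $d = k+2$, at most two edges join $V(B)$ to $V(G) \setminus V(B)$. As $G$ is reduced, each of $F_1, \dots, F_q$ meets one of these edges. So $q = 2$, there are exactly two such edges, and $G - V(B)$ has no edges other than those of $Q$. As $G$ is reduced, both joining edges meet $Q$. Thus, $G$ consists of $B$, $Q$, an edge from $Q$ to $F_1$, and an edge from a vertex $y$ of $Q$ to $F_2$. Every edge of $G - v_1$ outside $F_1$, $F_2$ and $Q$ is a bridge of $G - v_1$, so these three are the only copies in $G - v_1$. They all meet $N[\{v_1, y\}]$, so $\iota(G) \leq 2$, a contradiction.\eop

\section{Proofs of Proposition~\ref{classes} and Theorem~\ref{cycles}} \label{lastsection}

\textbf{Proof of Proposition~\ref{classes}.} Let $F$ be the join of $A$ and $B$, and let $c = |V(A)||V(B)|$. If $v \in V(A)$, then $M_F(v)$ includes $E(B)$ and all $c$ edges between $A$ and $B$. The same holds with $A$ and $B$ interchanged.

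(a) Suppose that $F \in \mathcal{J}_k$ and $A$ is edgeless. Then $M_F(v) = E(F)$ for each $v \in V(A)$. Also, $c \geq 3$ or $F \simeq K_3$, so $\mu(\mathcal{J}_k) \geq 3$. If $a \in V(A)$, then $V(F) \setminus N_F[a] \subseteq V(A)$, so (\ref{adm}) holds with $s = 3$.

(b) We may assume that $F$ has no universal vertex, so $c \geq 4$, and that $|E(A)| \leq |E(B)|$. Then $\mu(F) \geq c + |E(A)|$. Let $a \in V(A)$. Each $u \in V(F) \setminus N_F[a]$ is in $V(A)$, so
\[|M_F(u) \cap M_F(a)| + \mu(F) \geq 2c + |E(A)| + |E(B)| = k + c \geq k+4.\]

(c) Let $r = (k-4)/3$. For any vertices $u$ and $a$, the left-hand side of (\ref{adm}) is at least $(k - 2r) + (k - r) = k+4$.

(d) Let $\ell = |V(F)|$, let $\delta$ be the minimum degree of $F$, and let $j = \ell - 1 - \delta$. Since $\delta > \ell/2$, any two vertices have a common neighbour, so $F$ is connected and has no bridge. If $j = 0$, then $F$ is complete and (b) applies. If $j \geq 1$, then
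\[3\binom{j}{2} + 4 \leq \frac{3(j+1)^2}{2} \leq \frac{27\ell^2}{98} < \frac{2\ell^2}{7} \leq k.\]
Since $F - N_F[v]$ has at most $j$ vertices for each $v \in V(F)$, (c) applies.

(e) Choose $F$ uniformly at random. By Hoeffding's inequality and the union bound, the following hold with probability tending to $1$:
\begin{itemize}
\item $F$ has at least $0.24\ell^2$ edges;
\item each vertex has at most $0.52\ell$ non-neighbours;
\item each set of at most $0.52\ell$ vertices spans at most $0.07\ell^2$ edges;
\item any two vertices have a common neighbour.
\end{itemize}
For the third property, note that there are at most $2^{\ell}$ such sets, and each spans at most $0.0676\ell^2$ edges in expectation, so each fails with probability $e^{-\Omega(\ell^2)}$. The fourth property makes $F$ connected and bridgeless. For large $\ell$, we have $3(0.07\ell^2) + 4 \leq 0.24\ell^2$, so (c) applies.\eop

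\noindent
\textbf{Proof of Theorem~\ref{cycles}.} (a) We have $\mu(C_5) = 4$, and $|M_{C_5}(u) \cap M_{C_5}(a)| = 3$ for distinct non-adjacent vertices $u$ and $a$. So $C_5$ is $(5,2)$-admissible. By Lemma~\ref{induction}, it suffices to rule out a connected graph $G$ with at most $12$ edges and $\iota(G,C_5) \geq 2$.

In such a graph, (\ref{survive}) holds, so $|M_G(t)| \leq 7$ for each vertex $t$. By Lemma~\ref{small}, some $5$-cycle $S$ evades a $5$-cycle $Q$. Let $a, b, u, u', b'$ be the vertices of $Q$ in cyclic order, where $a = a_Q$. Then $S$ avoids $\{a, b, b'\}$, and we may assume that $u \in V(S)$. Since $|M_S(u)| = 4$ and $|M_G(u)| \leq 7$,
\[M_G(u) = M_S(u) \cup \{ab, bu, u'b'\}.\]
As $uu' \in M_G(u)$, we obtain $uu' \in E(S)$. So $u' \in V(S)$, and by symmetry,
\[M_G(u') = M_S(u') \cup \{ab', b'u', ub\}.\]
Every edge at $b'$ is in $M_G(u')$, so $N(b') = \{a, u'\}$. Now $G - N[u]$ has at most five edges, and one of them is $ab'$. This edge is on no cycle of $G - N[u]$, since $u' \in N[u]$. Hence $G - N[u]$ contains no $5$-cycle, contradicting (\ref{survive}).

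(b) For each $i \in [4]$, let $\Delta_i$ be a triangle with vertices $x_{ij}$, $j \in [4] \setminus \{i\}$. For each pair $\{i,j\} \subset [4]$, join $x_{ij}$ to $x_{ji}$ by a new path $L_{ij} = L_{ji}$, of length $k-7$ if $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, and of length $1$ otherwise. The resulting connected graph $G$ has $12 + 2(k-7) + 4 = 2k+2$ edges.

Let $t \in V(G)$. Then $N[t] \subseteq V(\Delta_i) \cup V(L_{ij})$ for some distinct $i, j \in [4]$. Let $\{g,h\} = [4] \setminus \{i,j\}$. The paths $L_{jg}$, $L_{gh}$ and $L_{hj}$ have $k-5$ edges in total. Together with the edge $x_{jg}x_{jh}$, two edges of $\Delta_g$ and two edges of $\Delta_h$, they form a $k$-cycle that avoids $N[t]$. Thus, $\iota(G,C_k) \geq 2 > \frac{2k+3}{k+2}$.\eop

We finish with the examples promised in the introduction. Let $F$ be a connected $k$-edge graph, and let $H$ be a connected $h$-edge graph with $\iota(H,F) \geq 2$. Let $G$ be a pure $(m,H)$-special graph built from $q$ copies $H_1, \dots, H_q$ of $H$. An $F$-isolating set of $G$ has at least two vertices in each set $V(H_i) \cup \{v_i\}$, so
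\[\iota(G,F) \geq 2q = \frac{2(m+1)}{h+2}.\]
If $h \leq 2k+1$, then (\ref{bound}) fails for all these graphs $G$.

The path $P_4$ is $(3,1)$-admissible, with an inner vertex as an anchor, and we can take $H = C_7$. So $3$ cannot be replaced by $1$ in Theorem~\ref{main}. Next, for $n \geq 1$, form $F$ from $P_5$ and $H$ from $C_8$ by replacing each vertex with an independent set of size $n$ and each edge with a complete bipartite graph. Then $k = 4n^2$, $h = 2k$ and $\iota(H,F) \geq 2$. Also, $\mu(F) = k/2$, and $M_F(a) = E(F)$ for each vertex $a$ in the middle set, so $F$ is $(k,0)$-admissible. Thus, $3$ cannot be replaced by $0$ even if $k$ is assumed to be large.

\begin{thebibliography}{99}

\bibitem{BB} M. Baluci and P. Borg, Isolation of $k$-cliques in uniform hypergraphs, arXiv:2611.17489.

\bibitem{Borg} P. Borg, Isolation of cycles, Graphs and Combinatorics 36 (2020), 631--637.

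\bibitem{Borgrc} P. Borg, Isolation of regular graphs and $k$-chromatic graphs, arXiv:2304.10659.

\bibitem{Borgdom} P. Borg, Proof of a conjecture on isolation of graphs dominated by a vertex, Discrete Applied Mathematics 371 (2025), 247--253.

\bibitem{BF} P. Borg and A. Farrugia, Proof of a conjecture on isolation of graphs with a universal vertex, arXiv:2506.09290.

\bibitem{BFK} P. Borg, K. Fenech and P. Kaemawichanurat, Isolation of $k$-cliques, Discrete Mathematics 343 (2020), paper 111879.

\bibitem{BFK2} P. Borg, K. Fenech and P. Kaemawichanurat, Isolation of $k$-cliques II, Discrete Mathematics 345 (2022), paper 112641.

\bibitem{BS} P. Borg and D. Scicluna, Isolation of non-triangle cycles in graphs, arXiv:2510.08361.

\bibitem{CaHa17} Y. Caro and A. Hansberg, Partial domination -- the isolation number of a graph, Filomat 31 (2017), 3925--3944.

\bibitem{TT} C. Thomassen and B. Toft, Non-separating induced cycles in graphs, Journal of Combinatorial Theory, Series B 31 (1981), 199--224.

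\bibitem{WZZ} X. Wei, G. Zhang and B. Zhao, On the $C_4$-isolation number of a graph, arXiv:2310.17337.

\bibitem{West} D.B. West, Introduction to Graph Theory, second edition, Prentice Hall, 2001.

\bibitem{ZW} G. Zhang and B. Wu, $k$-isolation in graphs, Discrete Applied Mathematics 357 (2024), 99--111.

\end{thebibliography}

\end{document}
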